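\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\rS{\mathrm{S}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Beauville--Voisin filtrations via resolutions]{Beauville--Voisin filtrations on moduli spaces of stable objects via resolutions by line bundles}
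\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that Voisin's filtration and the Shen--Yin--Zhao filtration agree on the zero-cycles of a moduli space of stable objects on a K3 surface. We give a short proof which uses no Fourier--Mukai transform and no change of stability condition. It rests on one inequality between $\Ext$ groups, applied at each step of a resolution by line bundles. The argument works for arbitrary families of complexes, and for a family over a point it reproves O'Grady's conjecture on second Chern classes.
\end{abstract}

\subjclass[2020]{14C25; 14J28; 14F08; 14J42}
\keywords{Zero-cycles, K3 surface, Beauville--Voisin filtration, Kodaira--Spencer map}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. By a theorem of Beauville and Voisin \cite{BV04}, all points on rational curves of $X$ have the same class $[o_X]\in\CH_0(X)$, and a product of two divisors is always a multiple of this class. O'Grady \cite{OG13} measured the distance of a zero-cycle from $\ZZ\cdot[o_X]$ by the increasing sequence of subsets
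$$\rS_i(X)=\{[x_1]+\dots+[x_i]+k[o_X]~|~x_1,\dots,x_i\in X,~k\in\ZZ\},\qquad i\geq0.$$

Let $v$ be a primitive Mukai vector with $v^2=2d-2\geq-2$, and let $\sigma$ be a $v$-generic stability condition. The moduli space $M=M_\sigma(v)$ of $\sigma$-stable objects of $\rD^b(X)$ is a projective hyper-K\"ahler manifold of dimension $2d$. The orbit $O_E\subseteq M$ of a point $E$ under rational equivalence is a countable union of closed subvarieties, and $\dim O_E$ denotes the largest of their dimensions. The filtrations of Voisin \cite{Voi16} and of Shen, Yin and Zhao \cite{SYZ20} are
$$\rS_i\CH_0(M)=\langle [E]~|~\dim O_E\geq d-i\rangle,\qquad
\rS_i^{\rm SYZ}\CH_0(M)=\langle [E]~|~c_2(E)\in\rS_i(X)\rangle.$$
Shen, Yin and Zhao proved that the second is contained in the first. Li and Zhang \cite[Theorem 1.1]{LZ22} proved that they are equal. The purpose of this note is to give a simpler proof of that theorem, in its pointwise form.

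\begin{theorem}[Li--Zhang]\label{mainthm}
For every $E\in M=M_\sigma(v)$ and every $i\geq0$,
$$\dim O_E\geq d-i\quad\Longleftrightarrow\quad c_2(E)\in\rS_i(X).$$
In particular, $\rS_\bullet^{\rm SYZ}\CH_0(M)=\rS_\bullet\CH_0(M)$.
\end{theorem}

As explained in \cite[\S4]{LZ22}, this identifies Voisin's filtration with those of \cite{BFMS22} and \cite{Vi22} as well.

The proof in \cite{LZ22} first treats moduli spaces of stable vector bundles, by running Voisin's degeneracy locus construction \cite{Voi15} in families. The general case is reduced to this one by three substantial results: the realization of a Bridgeland moduli space as a Gieseker moduli space, Yoshioka's theorem on stability under Fourier--Mukai transforms \cite{Yos09}, and the independence of $\rS_\bullet^{\rm SYZ}$ from the modular interpretation \cite[Proposition 0.4]{SYZ20}. The last of these depends in turn on the solution of O'Grady's conjecture. The later work \cite{CLZZ24} on twisted K3 surfaces also goes through moduli of stable bundles.

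We use none of these three results. Any complex can be turned into a vector bundle by taking syzygies. This may destroy stability, and even simplicity, but it does not increase the number
$$\delta=\tfrac12\dim\Ext^1(E,E)-(\text{rank of the Kodaira--Spencer map}),$$
provided that the choices made in the resolution are added to the parameters of the family. This is Proposition \ref{prop:cone}, and it follows from two long exact sequences and Serre duality. The same proposition covers the final passage from a vector bundle to an ideal sheaf. O'Grady's conjecture is then a consequence of the argument (Corollary \ref{cor:OG}).

Sections \ref{sec:cone} and \ref{sec:proof} contain this proof. Like \cite{LZ22}, they rely on Voisin's theorem on symmetric products and on the inclusion of Shen, Yin and Zhao. Short proofs of both are given in Section \ref{sec:known}, which a reader who knows them may skip.

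\subsection*{Conventions and standard facts}
We write $\ext^1=\dim\Ext^1$, and $z\equiv z'$ if $z-z'\in\ZZ\cdot[o_X]$. By the Whitney formula and \cite{BV04}, $c_2$ is additive on exact triangles up to $\equiv$. About the projective hyper-K\"ahler manifold $M$ we use two facts.
\begin{itemize}
\item[(M1)] A universal complex exists \'etale locally on $M$, and its Kodaira--Spencer map identifies $T_EM$ with $\Ext^1(E,E)$. This is part of the construction of $M$; see \cite{BM14}.
\item[(M2)] (Marian--Zhao \cite{MZ20}) For $E,F\in M$, one has $[E]=[F]$ in $\CH_0(M)$ if and only if $c_2(E)=c_2(F)$ in $\CH_0(X)$.
\end{itemize}

\section{Cones of families of complexes}\label{sec:cone}

We start from Voisin's description of O'Grady's filtration.

\begin{theorem}[{\cite[Theorem 2.1]{Voi15}}]\label{thm:voisin}
Let $W\subseteq X^{(N)}$ be an irreducible subvariety of dimension $k$ whose points are rationally equivalent zero-cycles of $X$. Then $k\leq N$, and the class of these cycles lies in $\rS_{N-k}(X)$.
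\end{theorem}

The number $N-k$ has an analogue for any family of complexes. By a \emph{family} over $(B,b)$ we mean a bounded complex $\cE$ of vector bundles on $B\times X$, where $B$ is a smooth irreducible variety with a base point $b$. We write $E_t$ for the fiber over $t\in B$, and we shrink $B$ around $b$ whenever convenient.

A tangent vector $\tau\in T_bB$ gives a complex $\cE_\tau$ on $\Spec\CC[\epsilon]\times X$, where $\epsilon^2=0$, and an exact sequence $0\to E_b\to\cE_\tau\to E_b\to0$ of complexes of $\cO_X$-modules. Its connecting morphism defines the linear Kodaira--Spencer map
$$\kappa_\cE:T_bB\longrightarrow\Ext^1(E_b,E_b).$$
Connecting morphisms are natural, so a morphism of families $f:\cE\to\cF$ satisfies
\begin{equation}\label{eq:natural}
\kappa_\cF(\tau)\circ f_b=f_b[1]\circ\kappa_\cE(\tau).
\end{equation}

\begin{definition}
The \emph{defect} of $\cE$ is $\delta(\cE)=\frac12\ext^1(E_b,E_b)-\rk\kappa_\cE$.
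\end{definition}

The defect is unchanged by shifts and quasi-isomorphisms.

Suppose that $\cE$ has no terms in positive degrees, and put $E=E_b$. Fix an ample line bundle $\cO_X(1)$, and take $n$ so large that
\begin{equation}\tag{$\star$}
\text{every term of $E(n)$ is globally generated and has no higher cohomology.}
\end{equation}
Let $P=\cO_X(-n)^{\oplus a}$ for some $a$, and let $U=\Hom(P,E^0)$. By $(\star)$, the complex $\Hom(P,E^\bullet)$ computes $\Ext^\bullet(P,E)$. Since also $\rH^1(X,\cO_X)=0$, we obtain
\begin{equation}\label{eq:vanish}
\Ext^1(P,P)=0,\qquad\Ext^1(P,E)=0,\qquad U\twoheadrightarrow\Hom_{\rD^b(X)}(P,E).
\end{equation}
By $(\star)$ and base change, the elements of a basis of $U$ extend to morphisms $P\to\cE^0$ over a neighborhood of $b$ (we omit pullbacks from the notation). Their linear combinations form a morphism of complexes
$$s:P\longrightarrow\cE\qquad\text{on }B\times U\times X,$$
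whose fiber over $(b,w)$ is $w$. For $u\in U$, we let $\cE\langle u\rangle$ be the mapping cone of $s$, viewed as a family over $B\times U$ with base point $(b,u)$. Its fiber over $(t,w)$ has $c_2\equiv c_2(E_t)$, because $c_2(P)\equiv0$.

\begin{proposition}\label{prop:cone}
For every $u\in U$, we have $\delta(\cE\langle u\rangle)\leq\delta(\cE)$.
\end{proposition}

\begin{proof}
Put $\cF=\cE\langle u\rangle$. Its fiber $F$ at the base point lies in an exact triangle
$$P\xrightarrow{~u~}E\xrightarrow{~f~}F\xrightarrow{~g~}P[1].$$
Composition with $f$ gives a commutative square
$$\begin{array}{ccc}
\Ext^1(F,E)&\longrightarrow&\Ext^1(E,E)\\[3pt]
{\scriptstyle\gamma}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\[3pt]
\Ext^1(F,F)&\xrightarrow{~~\alpha~~}&\Ext^1(E,F).
\end{array}$$
Under Serre duality $\gamma$ is the transpose of $\alpha$, so the two have the same rank. The map $\beta$ is injective, since $\Ext^1(E,P)=\Ext^1(P,E)^\vee=0$. Let $K=\ker\alpha$. The square shows that $\alpha$ maps the image of $\gamma$ into the image of $\beta$, so $\rk\gamma\leq\dim K+\ext^1(E,E)$. Hence
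\begin{equation}\label{eq:upper}
\ext^1(F,F)=\dim K+\rk\alpha\leq2\dim K+\ext^1(E,E).
\end{equation}

Next we show that $K$ lies in the image of $\kappa_\cF$. By the long exact sequence for $\Hom(-,F)$, an element of $K$ has the form $\varphi[1]\circ g$ with $\varphi\in\Hom(P,F)$. By the first and third parts of \eqref{eq:vanish}, $\varphi=f\circ w$ for some $w\in U$. Along the tangent vector $(0,w)\in T_bB\oplus U$, the family $\cF$ is the cone of $u+\epsilon w$. This is the complex with terms $F^j\otimes\CC[\epsilon]$ and differential $d_F+\epsilon\theta$, where $\theta$ is, up to sign, the chain map
$$F\xrightarrow{~g~}P[1]\xrightarrow{w[1]}E[1]\xrightarrow{f[1]}F[1].$$
Thus $\kappa_\cF(0,w)=\pm\varphi[1]\circ g$, as required.

Finally, \eqref{eq:natural} applied to the inclusion $\cE\to\cF$ gives $\alpha(\kappa_\cF(\tau,0))=\beta(\kappa_\cE(\tau))$ for $\tau\in T_bB$. As $\beta$ is injective and the image of $\kappa_\cF$ contains $\ker\alpha$, we get
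\begin{equation}\label{eq:lower}
\rk\kappa_\cF\geq\dim K+\rk\kappa_\cE.
\end{equation}
The proposition follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

For a simple vector bundle of rank $a+1$ and a general $u$, the cone is the one used in \cite[\S3]{Voi15} and \cite[\S2]{LZ22}, and Proposition \ref{prop:cone} takes the place of the injectivity statements proved there. Such cones also appear in Markman's Brill--Noether duality \cite{Mar01}. The computation above is in the spirit of Mukai's lemma \cite[Corollary 2.8]{Muk87}, and it reflects the principle that exact triangles on a K3 surface form a Lagrangian correspondence \cite{BD18}.

\section{Proof of the main theorem}\label{sec:proof}

We first extend Theorem \ref{thm:voisin} to all families of complexes.

\begin{theorem}\label{thm:family}
Let $\cE$ be a family over $(B,b)$ with $c_2(E_t)\equiv c_2(E_b)$ for all $t\in B$. If $i\geq0$ is an integer with $\delta(\cE)\leq i$, then $c_2(E_b)\in\rS_i(X)$.
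\end{theorem}

\begin{proof}
By Section \ref{sec:cone}, both hypotheses pass from $\cE$ to $\cE\langle u\rangle$ and to its shifts.

\emph{Step 1: from a complex to a vector bundle.} After an even shift, $\cE$ lies in degrees $[-\ell,0]$ with $\ell$ even, where some terms may be zero. If $\ell>0$, use $(\star)$ to choose $P$ and a surjection $u:P\to E_b^0$. The last differential $\cE^{-1}\oplus P\to\cE^0$ of $\cE\langle u\rangle$ is surjective over the base point, hence everywhere after shrinking the base. Its kernel is then a vector bundle, so $\cE\langle u\rangle[-1]$ is quasi-isomorphic to a family in degrees $[-\ell+1,0]$.

We perform this operation $\ell$ times. Each time $c_2$ changes sign modulo $\ZZ\cdot[o_X]$, and $\ell$ is even. We may therefore assume that $\cE$ is a vector bundle, say of rank $r$. If $r\leq1$, then $c_2(E_b)=0$ and we are done.

\emph{Step 2: from a vector bundle to an ideal sheaf.} Let $r\geq2$, and take $P=\cO_X(-n)^{\oplus(r-1)}$ with $n$ as in $(\star)$. Since $E_b(n)$ is globally generated, a general $u:P\to E_b$ drops rank along a reduced finite subscheme $Z\subset X$, by the usual Bertini argument \cite[Lemma 3.1]{Voi15}. Let $N$ be the length of $Z$. If $N=0$, the cokernel of $u$ is a line bundle and $c_2(E_b)\equiv0$, so assume $N>0$.

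Let $\cZ$ be the subscheme defined by the maximal minors of $s:P\to\cE$. It is finite over a neighborhood $B'$ of $(b,u)$ in $B\times U$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis95}, over $B'$ the scheme $\cZ$ is Cohen--Macaulay of codimension two, and there is an exact sequence
$$0\to P\xrightarrow{~s~}\cE\to I_\cZ\otimes\cL\to0$$
with $\cL$ a line bundle. In particular $\cZ$ is flat over the smooth variety $B'$, and defines a morphism $\phi:B'\to X^{[N]}$. As $\rH^1(X,\cO_X)=0$, we can shrink $B'$ so that $\cL$ is pulled back from $X$.

Thus, up to a fixed line bundle, $\cE\langle u\rangle$ is quasi-isomorphic to the pullback under $\phi$ of the universal ideal sheaf. Its Kodaira--Spencer map therefore factors through the differential of $\phi$. Since $\ext^1(I_Z,I_Z)=2N$, we find
$$\dim\phi(B')\geq\rk\kappa_{\cE\langle u\rangle}=N-\delta(\cE\langle u\rangle)\geq N-i.$$
The Hilbert--Chow morphism is an isomorphism near the reduced subscheme $Z$, so the image of $B'$ in $X^{(N)}$ also has dimension at least $N-i$. By the exact sequence, every cycle in this image is congruent to $c_2(E_b)$. These cycles all have degree $N$, so they are rationally equivalent. Theorem \ref{thm:voisin} now gives $c_2(E_b)\in\rS_i(X)$.
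\end{proof}

\subsection*{Proof of Theorem \ref{mainthm}}
Let $Y\subseteq O_E$ be an irreducible subvariety with $\dim Y\geq d-i$. By (M1), some smooth irreducible affine variety $B$, \'etale over $Y$, carries a universal complex. We represent it by a bounded complex $\cE$ of vector bundles on $B\times X$ and choose any base point. The map $\kappa_\cE$ is injective by (M1), so
$$\delta(\cE)=d-\dim Y\leq i.$$
By (M2), $c_2(E_t)=c_2(E)$ for all $t\in B$. Hence $c_2(E)\in\rS_i(X)$ by Theorem \ref{thm:family}.

The converse is the result of Shen, Yin and Zhao; see Proposition \ref{prop:converse} below. \qed

\medskip
Taking $B$ to be a point in Theorem \ref{thm:family}, we recover O'Grady's conjecture in the general form of \cite[Theorem 0.1]{SYZ20}.

\begin{corollary}\label{cor:OG}
If $E\in\rD^b(X)$ and $\ext^1(E,E)=2e$, then $c_2(E)\in\rS_e(X)$.
\end{corollary}

\section{Complements: the two known ingredients}\label{sec:known}

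We now prove Theorem \ref{thm:voisin} and the converse implication in Theorem \ref{mainthm}. Both follow from the positivity argument that Voisin used for the case $k=N$ of Theorem \ref{thm:voisin}; see \cite[Lemma 2.8]{Voi15}. By the theorem of Bogomolov and Mumford \cite{MM83}, there is an ample effective divisor $C\subset X$ with rational components. Every point of $C$ has class $[o_X]$.

\begin{lemma}\label{lem:positive}
Let $W$ be an irreducible projective variety of dimension $k$. For $1\leq j\leq k$, let $f_j:W\to V_j$ be a morphism to a smooth projective variety with an ample class $h_j$. Suppose that the cotangent space at some smooth point $w\in W$ has a basis $\lambda_1,\dots,\lambda_k$ with $\lambda_j$ pulled back from $V_j$. Then $\deg(f_1^*h_1\cdots f_k^*h_k)>0$.
\end{lemma}

\begin{proof}
Represent $h_j$ by a K\"ahler form $\omega_j$. The degree is the integral of $\bigwedge_jf_j^*\omega_j$ over the smooth locus of $W$. This form is nonnegative, being a product of semipositive $(1,1)$-forms. It is positive at $w$, where $f_j^*\omega_j\geq c\sqrt{-1}\,\lambda_j\wedge\overline{\lambda}_j$ for some $c>0$.
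\end{proof}

\subsection*{Proof of Theorem \ref{thm:voisin}}
Rational equivalence is preserved under specialization, so we may take $W$ closed. Replace it by a $k$-dimensional component of its preimage in $X^N$, and let $T$ be its tangent space at a smooth point $(x_1,\dots,x_N)$. Let $\eta$ be the symplectic form of $X$. By Mumford's theorem \cite{Mum68}, the form $\sum_j\pr_j^*\eta$ vanishes on $T$.

Choose a set $J\subseteq\{1,\dots,N\}$, as large as possible, for which there are covectors $\lambda_j\in T_{x_j}^*X$, $j\in J$, with linearly independent pullbacks to $T$. We claim that these form a basis of $T^*$. Let $t=(t_1,\dots,t_N)\in T$ be killed by all of them. For $j\notin J$, the maximality of $J$ forces $t_j=0$. For $j\in J$, the vector $t_j$ lies on the line $\ker\lambda_j$, so $\eta(t_j,-)=a_j\lambda_j$ for some $a_j\in\CC$. As $T$ is isotropic, $\sum_{j\in J}a_j\lambda_j$ vanishes on $T$. Hence all $a_j$ are zero and $t=0$, which proves the claim.

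Thus $k=|J|\leq N$, and Lemma \ref{lem:positive} gives $W\cdot\prod_{j\in J}\pr_j^*C>0$. So some point of $W$ has $k$ coordinates on $C$, and its class lies in $\rS_{N-k}(X)$. \qed

\medskip
The last statement is the pointwise form of \cite[Theorem 0.5(ii)]{SYZ20}. The incidence variety in its proof comes from \cite{OG13,SYZ20}.

\begin{proposition}\label{prop:converse}
If $E\in M$ and $c_2(E)\in\rS_i(X)$, then $\dim O_E\geq d-i$.
\end{proposition}

\begin{proof}
We may assume $i<d$. Like any locus defined by a rational equivalence, the set
$$\{(F,y_1,\dots,y_d)\in M\times X^d~|~c_2(F)\equiv[y_1]+\dots+[y_d]\}$$
is a countable union of closed subvarieties (see \cite[\S2]{SYZ20}). It maps onto $M$ by Corollary \ref{cor:OG}, hence so does one of these subvarieties. Cutting by hyperplanes and resolving singularities, we obtain a smooth irreducible projective variety $R$ of dimension $2d$ and a morphism $(p,q):R\to M\times X^d$ into this set, with $p$ surjective.

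The map $q$ is surjective too. Otherwise its nonempty fibers have positive dimension, so they all meet an ample divisor $D\subset R$. By (M2), $\CH_0(M)$ is then supported on $p(D)\subsetneq M$. By the Mumford--Roitman theorem \cite[Chapter 10]{Voi03}, this is impossible for a smooth projective variety with a nonzero holomorphic form of top degree. Hence both $p$ and $q$ are \'etale at a general point of $R$.

Write $c_2(E)\equiv[x_1]+\dots+[x_i]$, put $V=\{(x_1,\dots,x_i)\}\times C^{d-i}\subset X^d$, and let $h$ be ample on $M$. Apply Lemma \ref{lem:positive} to the following $2d$ maps: $\pr_j\circ q$ twice for each $j\leq i$, $\pr_j\circ q$ once for each $j>i$, and $d-i$ copies of $p$. Since $C^2$ is numerically a positive multiple of a point, we get
$$\deg\big(h^{d-i}\cdot p_*q^*[V]\big)>0.$$
The $(d-i)$-cycle class $p_*q^*[V]$ is supported on $p(q^{-1}(V))$, so this closed set has dimension at least $d-i$. Each of its points $F$ has $c_2(F)=c_2(E)$, and therefore lies in $O_E$ by (M2).
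\end{proof}

\end{document}
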